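\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\tr}{tr}

\title{Semistable elliptic surfaces, triangulations and the modular group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which configurations $\mathrm{I}_{m_1},\dots,\mathrm{I}_{m_N}$ of singular fibres occur on elliptic surfaces over $\PP^1$ of arbitrary Euler number $12n$, a problem solved by Persson and Miranda for $n=1,2$. Shioda's inequality requires $N\geq 2n+2$. For $N\geq 2n+C$, where $C$ is an absolute constant, we determine all configurations that occur with torsion-free Mordell--Weil group. They are characterized by explicit conditions at the primes $2$, $3$ and $5$, one of which is not detected by the lattice theory that governs K3 surfaces. The proof uses Riemann's existence theorem to construct the $j$-invariant from relations in the modular group, which we assemble from triangulations of the sphere.
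\end{abstract}

\maketitle

\section{Introduction}

The individual singular fibres of an elliptic surface were classified by Kodaira, but the combinations in which they occur on surfaces over $\PP^1$ have been listed only for rational and K3 surfaces. In this article we treat semistable surfaces of arbitrary Euler number. We show that, up to an absolute additive constant and a few congruence conditions, a classical inequality of Shioda is the only obstruction.

\medskip

Let $X\to\PP^1$ be a relatively minimal complex elliptic surface with a section and at least one singular fibre. It is \emph{semistable} if its singular fibres have types $\mathrm{I}_{m_1},\dots,\mathrm{I}_{m_N}$. The sum of the $m_i$ is the Euler number $12n$ of $X$, and we call the partition $\mu=(m_1,\dots,m_N)$ of $12n$ the \emph{configuration} of $X$. We refer to \cite{SS} for background.

Such a surface has an equation $y^2=x^3-3Ax+2B$, where $A$ and $B$ are coprime binary forms of degrees $4n$ and $6n$, and the $m_i$ are the multiplicities of the roots of $A^3-B^2$. The map
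\[
J=\frac{A^3}{A^3-B^2}\colon\PP^1\to\PP^1
\]
has degree $12n$. Its fibres over $0$, $1$ and $\infty$ contribute at least $8n$, $6n$ and $12n-N$ to a total ramification of $24n-2$. Hence $J$ has at most $N-2n-2$ further branch points, and we recover Shioda's inequality \cite[Corollary 2.7]{Shioda}
\begin{equation}\label{shioda}
N\geq 2n+2.
\end{equation}

The problem is to decide which partitions satisfying \eqref{shioda} occur. For $n=1$ the answer is contained in Persson's list \cite{Persson}, which Miranda \cite{Miranda} derived again by means of the map $J$. For $n=2$ it is due to Miranda and Persson \cite{MP}, and Shimada \cite{Shimada} also determined the possible torsion subgroups of the Mordell--Weil group. For larger $n$ particular families are known. For instance, the solutions of Davenport's problem by Stothers \cite{Stothers} and Zannier \cite{Zannier}, obtained from Riemann's existence theorem, give a fibre $\mathrm{I}_{10n-1}$. Any single partition can be tested by a finite search among permutations, as an instance of the Hurwitz existence problem \cite{EKS}, but we are not aware of a criterion valid for all $n$.

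We consider the following conditions on a partition of $12n$.
\begin{itemize}
\item[$(A_2)$] At least four parts are odd. If exactly four are odd and all the others are divisible by $4$, then $n$ is odd if and only if the odd parts are all congruent modulo $4$.
\item[$(A_3)$] At least four parts are prime to $3$.
\item[$(A_5)$] At least four parts are prime to $5$. If there are exactly four, their product is a square modulo $5$. If there are exactly five, they include both a square and a non-square modulo $5$.
\end{itemize}
Our main result is the following.

\begin{theorem}\label{main}
There is an effectively computable absolute constant $C$ such that, for every $n$ and every partition $\mu$ of $12n$ into $N\geq 2n+C$ parts, the following are equivalent:
\begin{itemize}
\item[(i)] $\mu$ is the configuration of a semistable elliptic surface over $\PP^1$ with torsion-free Mordell--Weil group;
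\item[(ii)] $\mu$ is the configuration of a semistable elliptic surface over $\PP^1$ with monodromy group $\SL_2(\Z)$;
\item[(iii)] $\mu$ satisfies $(A_2)$, $(A_3)$ and $(A_5)$.
\end{itemize}
\end{theorem}

No bound is imposed on the size of the parts. The implications (ii)$\Rightarrow$(i)$\Rightarrow$(iii) hold for every $N$.

Condition (iii) holds as soon as six parts equal $1$. Suppose that only the reducible fibres $\mathrm{I}_{m_1},\dots,\mathrm{I}_{m_k}$ are prescribed. Then we need $\sum m_i\leq 12n$, and \eqref{shioda} reads $\sum(m_i-1)\leq 10n-2$. Theorem \ref{main} shows that these two inequalities are sufficient up to additive constants.

\begin{corollary}
Let $m_1,\dots,m_k\geq2$ satisfy $\sum m_i\leq 12n-6$ and $\sum(m_i-1)\leq 10n-C$. Then there is a semistable elliptic surface over $\PP^1$ of Euler number $12n$ whose reducible fibres are exactly $\mathrm{I}_{m_1},\dots,\mathrm{I}_{m_k}$.
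\end{corollary}

Let us compare the theorem with the K3 case. The Mordell--Weil group is torsion-free precisely when the root lattice $\bigoplus A_{m_i-1}$ is primitive in the orthogonal complement of the fibre and the zero section in $H^2(X,\Z)$. This complement is even and unimodular, of signature $(2n-2,10n-2)$. For $n=2$, the surjectivity of the period map shows that an abstract primitive embedding is enough to produce the surface \cite{Shimada}. This fails in general. Take $n=5k$, with five parts equal to $1$ and $12k-1$ parts equal to $5$. The discriminant group has $N-5$ generators and the corank is $N-4$, so a primitive embedding exists by \cite[Corollary 1.12.3]{Nikulin}. However, $(A_5)$ does not hold.

Two cases are left open by Theorem \ref{main}. We do not treat the range $2n+2\leq N<2n+C$, and we do not know whether one can take $C=2$. Also, a partition violating $(A_p)$ can occur only with a section of order $p$, and we do not classify those that do.

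\medskip

For the proof, we attach to $\mu$ its \emph{excess} $\sum(6-m_i)=6N-12n$. The vertex degrees of a triangulated sphere have excess $12$, and every fibre sum increases the excess. We must therefore build $\mu$ from a bounded number of pieces. Almost all parts are placed on a few long triangulated tubes (Section \ref{tubes}). The remaining ones, bounded in number but not in size, are handled with the principal congruence subgroups of level at most $5$ (Section \ref{few}), and this is where the conditions $(A_p)$ enter.

\section{Relations in the modular group}\label{relations}

By a \emph{list} we mean a finite multiset $\mu$ of positive integers, called its parts. We write $|\mu|$ for their sum, $e(\mu)=\sum(6-m_i)$ for the excess, and $t^k$ for the list of $k$ copies of $t$. Unions are taken with multiplicity.

For a primitive $v\in\Z^2$ put $T_v(x)=x+\det(v,x)v$, and let $T=T_{e_1}$, where $e_1,e_2$ is the standard basis. We use the same notation modulo an integer. We have $gT_vg^{-1}=T_{gv}$ for $g\in\SL_2$, and
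\begin{equation}\label{trace}
\tr(T_u^aT_w^b)=2-ab\det(u,w)^2.
\end{equation}

\begin{defn}
A \emph{relation} for $\mu=(m_1,\dots,m_N)$ is an identity $T_{v_1}^{m_1}\cdots T_{v_N}^{m_N}=\pm1$ in $\SL_2(\Z)$. Its \emph{group} is the subgroup of $\PSL_2(\Z)$ generated by the factors. A list is \emph{closed} if it has a relation.
\end{defn}

The order of the parts is irrelevant, because the Hurwitz move $(g,h)\mapsto(ghg^{-1},g)$ preserves the product and the group. The abelianization $\SL_2(\Z)\to\Z/12$ sends $T$ to $1$ and $-1$ to $6$. Thus $6$ divides the sum of a closed list, and the sign is $+$ exactly when $12$ does.

\begin{lemma}\label{operations}
The following operations produce closed lists:
\begin{itemize}
\item[(a)] splitting a part $a+b$ of a closed list into $a$ and $b$;
\item[(b)] taking the union of two closed lists;
\item[(c)] merging closed lists $\mu\cup\{a\}$ and $\mu'\cup\{b\}$ into $\mu\cup\mu'\cup\{a+b\}$.
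\end{itemize}
The new group contains that of the first relation, and in case (b) it contains both groups.
\end{lemma}

\begin{proof}
Only (c) needs a comment. After Hurwitz moves and a conjugation of the second relation, we have $WT_v^a=\pm1$ and $T_v^bW'=\pm1$. Then $WT_v^{a+b}W'=\pm1$, and the factors of $W$ generate the first group.
\end{proof}

By Kodaira's description of the local monodromy, a semistable elliptic surface gives a relation for its configuration. We now prove the converse. The argument adapts to the modular orbifold the method of Edmonds \cite{Edmonds} for deforming maps of surfaces to branched coverings.

\begin{proposition}\label{existence}
Let $\mu$ be a partition of $12n$ having a relation with group $G$. Then $\mu$ is the configuration of a semistable elliptic surface whose projective monodromy group is conjugate to $G$.
\end{proposition}

\begin{proof}
Let $S$ be a sphere with $N$ open discs removed, so that the relation defines $\rho\colon\pi_1(S)\to\PSL_2(\Z)$. Let $\widetilde Y$ be the upper half-plane minus an invariant family of small open horodiscs. The quotient $Y=\widetilde Y/\PSL_2(\Z)$ is a closed disc with cone points of orders $2$ and $3$. An arc $\alpha$ cuts it into discs $Y_2$ and $Y_3$, containing one cone point each.

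Since $\widetilde Y$ is contractible, there is a $\rho$-equivariant map from the universal cover of $S$ to $\widetilde Y$ such that the induced map $f\colon S\to Y$ sends the interior to the interior and covers $\partial Y$ with degree $m_i$ on the $i$-th boundary circle. We orient $S$ so that all these coverings preserve orientation. Homotopies below are equivariant and fix the boundary.

Make $f$ transverse to $\alpha$. Then $f^{-1}(\alpha)$ consists of arcs and circles, and cuts $S$ into planar regions, each mapping to $Y_2$ or $Y_3$. The oriented boundary of $S$ crosses an arc in opposite directions at its two ends, so these ends map to different ends of $\alpha$. We may therefore assume that each arc maps homeomorphically to $\alpha$. A region $R$ over $Y_k$ lifts to a disc $D\subset\widetilde Y$ with $D/(\Z/k)=Y_k$, whose boundary contains $k$ lifts of $\alpha$.

Suppose that there are circles. As $S$ is connected, one of them, say $c$, lies on the boundary of a region $R$ that meets $\partial S$. Another boundary component $c'$ of $R$ then covers $\partial Y_k$ with positive degree, so its lift visits all $k$ lifts of $\alpha$ in turn. Take a simple path in $R$ which starts on $c$, spirals along $c'$ and ends on an arc. By choosing the length of the spiral, we arrange that both ends lift to the same lift of $\alpha$. The image of this path can be pushed across $\alpha$, which replaces $c$ and the arc by their band sum. Repeating this, we remove all circles.

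The boundary components of a region $R$ now cover $\partial Y_k$ with positive degrees $d_1,\dots,d_l$. Their monodromies in $\Z/k$ add up to zero, so $k\mid\sum d_j$. Restricting $\prod(z-z_j)^{-d_j}$, with distinct $z_j$, to the preimage of a large disc gives a branched covering $h\colon R\to Y_k$ with the same boundary degrees and with a single point over the cone point. We may assume that $h=f$ on $\partial R$.

Both maps lift to $D$ on the universal cover of $R$. They have the same monodromy, since the boundary loops generate $H_1(R)$. Along each boundary component the two lifts differ by an element of $\Z/k$. Twisting $h$ by $1/d_j$ of a turn in a collar of the $j$-th component keeps its boundary values and changes this element by a generator. So we can make the lifts agree on the whole boundary.

Replacing $f$ by $h$ on every region, we obtain a branched covering $S\to Y$ that still has a $\rho$-equivariant lift. We fill in the boundary discs and apply Riemann's existence theorem. The result is a rational function $J$ with poles of orders $m_i$, whose ramification indices are divisible by $3$ over $0$ and by $2$ over $1$. Hence $J=A^3/(A^3-B^2)$ with coprime forms of degrees $4n$ and $6n$. The surface $y^2=x^3-3Ax+2B$ has configuration $\mu$. Its period map is a lift of $J$, so its projective monodromy is conjugate to $\rho$.
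\end{proof}

Triangulations provide many relations. By a \emph{triangulation} we mean a sphere obtained by gluing finitely many triangles along their sides, with loops and multiple edges allowed. The degree of a vertex is the number of corners at it. By Euler's formula, the list of degrees has excess $12$.

A triangulation is the quotient of the Farey tessellation by a torsion-free subgroup of $\PSL_2(\Z)$ of genus zero, and the degrees are the cusp widths. A standard system of generators of this subgroup shows that \emph{the list of degrees is closed}. If an edge joins distinct vertices of degrees $a$ and $b$, we can let two consecutive generating loops run along it. As $\PSL_2(\Z)$ is transitive on oriented Farey edges, for any $u,w$ with $\det(u,w)=\pm1$ we get a relation
\begin{equation}\label{edge}
T_u^a\,W\,T_w^b=\pm1,
\end{equation}
where the factors of $W$ correspond to the other vertices.

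\begin{example}\label{platonic}
Let $\Gamma(s)\subseteq\SL_2(\Z)$ be the principal congruence subgroup of level $s$. For $s=2,3,4,5$ it gives the doubled triangle, the tetrahedron, the octahedron and the icosahedron. For $s=1$ we use instead $(T_{e_1}T_{e_2})^3=-1$. Thus, putting
\[
(c_1,c_2,c_3,c_4,c_5)=(6,3,4,6,12),
\]
the list $s^{c_s}$ has a relation whose group is the image of $\Gamma(s)$. In particular, $\PSL_2(\Z/s):=\SL_2(\Z/s)/\{\pm1\}$ is the quotient of $\PSL_2(\Z)$ by the normal closure of $T^s$.
\end{example}

\begin{lemma}\label{positive}
For $1\leq s\leq5$, every element of $\Gamma(s)$ is a product of conjugates of $T^s$.
\end{lemma}

\begin{proof}
The square of the relation in Example \ref{platonic} expresses $T^{-s}$ as such a product. So these products form a subgroup of $\Gamma(s)$, with the same image in $\PSL_2(\Z)$. It contains $-1$ if $s\leq2$, while $-1\notin\Gamma(s)$ if $s\geq3$.
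\end{proof}

\section{Congruence obstructions}

In this section we show that the conditions $(A_p)$ are necessary.

\begin{proposition}\label{necessary}
Let $\prod T_{v_i}^{m_i}=1$ be a relation for a partition $\mu$ of $12n$, and let $p\in\{2,3,5\}$. If the vectors $v_i$ with $p\nmid m_i$ are not all parallel modulo $p$, then $\mu$ satisfies $(A_p)$.
\end{proposition}

\begin{proof}
We reduce modulo $p$ and discard the trivial factors. If a product of at most three non-trivial transvections equals $1$, their vectors are parallel, by \eqref{trace}. So at least four factors remain, which proves $(A_3)$.

Let $p=5$ and suppose that four factors remain, with exponents $a,b,c,d$. By \eqref{trace},
\[
ab\det(v_1,v_2)^2=cd\det(v_3,v_4)^2.
\]
If both sides are non-zero, $abcd$ is a square. Otherwise $v_1\parallel v_2$ and $v_3\parallel v_4$, in different directions. Then the product of each pair is trivial, so $-ab$ and $-cd$ are squares, and again $abcd$ is a square.

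Suppose next that five factors remain and that their exponents have the same quadratic character. Conjugating in $\GL_2(\F_5)$ and rescaling the vectors, we get $T_{v_1}\cdots T_{v_5}=1$. Note that
\begin{equation}\label{three}
T_xT_yT_z\neq1\quad\text{for all non-zero }x,y,z\in\F_5^2,
\end{equation}
since the vectors would be parallel and $1\pm1\pm1\neq0$. Hurwitz moves can bring any two factors, unchanged, to the first two places. If their vectors are parallel, their product is $1$ or $T_v^2$. This contradicts \eqref{three} or the case of four factors. Thus the five vectors are pairwise non-parallel, also after any Hurwitz moves.

Their determinants cannot all be $\pm1$: in the basis $v_1,v_2$, the other three vectors would have the form $(\pm1,\pm1)$, and only two lines are available. So we may assume that $\det(v_1,v_2)=\pm2$. The identity $T_{(1,0)}T_{(1,2)}=-T_{(1,1)}^{-4}$ shows that then $T_{v_1}T_{v_2}=-T_x$ for some $x\neq0$. From $T_xT_{v_3}=-(T_{v_4}T_{v_5})^{-1}$ we obtain
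\[
\det(x,v_3)^2+\det(v_4,v_5)^2=4.
\]
The second term is non-zero, so it equals $4$. Hence $T_{v_4}T_{v_5}=-T_z$ and $T_xT_{v_3}T_z=1$, contrary to \eqref{three}. This proves $(A_5)$.

Finally, let $p=2$, with four odd parts and all others divisible by $4$. The braid group $B_3$ maps onto $\SL_2(\Z)$ by $\sigma_j\mapsto T_{e_j}$, with kernel generated by $(\sigma_1\sigma_2)^6$. Let $\sigma_v$ be the conjugate of $\sigma_1$ lifting $T_v$. Comparing exponent sums gives $\prod\sigma_{v_i}^{m_i}=(\sigma_1\sigma_2)^{6n}$. Consider the specialization of the Burau representation
\[
\psi(\sigma_1)=\begin{pmatrix}i&1\\0&1\end{pmatrix},\qquad
\psi(\sigma_2)=\begin{pmatrix}1&0\\-i&i\end{pmatrix}.
\]
It sends $\sigma_1^4$ to $1$ and $(\sigma_1\sigma_2)^3$ to the scalar $i$. By Example \ref{platonic}, its projectivization factors through $\PSL_2(\Z/4)$, so $\psi(\sigma_v)$ depends only on $\pm v$ modulo $4$. If $\det(u,w)$ is odd and $a,b\in\{\pm1\}$, it follows that
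\[
\tr\psi(\sigma_u^a\sigma_w^b)=\tr\psi(\sigma_1^a\sigma_2^b)=i^{(a+b)/2}.
\]
Let $a,b,c,d\in\{\pm1\}$ be the odd parts modulo $4$, with vectors $v_1,\dots,v_4$. After a cyclic permutation, $\det(v_1,v_2)$ is odd, and then so is $\det(v_3,v_4)$ by \eqref{trace}. Taking traces in
\[
\psi(\sigma_{v_1}^a\sigma_{v_2}^b)=(-1)^n\psi(\sigma_{v_4}^{-d}\sigma_{v_3}^{-c})
\]
gives $(-1)^n=i^{(a+b+c+d)/2}$, which yields $(A_2)$.
\end{proof}

\section{Relations with few large parts}\label{few}

The aim of this section is to complete a given list to a closed one by adding small parts, without wasting excess. We fix $s\in\{1,\dots,5\}$.

For $1\leq t\leq5$, the \emph{bundle} $\beta_t$ is the list of $1440/(6-t)$ copies of $t$. It has excess $1440$, and the number of its parts is divisible by $24$. We say that an ordered pair $(u,w)$ of primitive vectors is \emph{linked} if, for every $t\in\{s,\dots,5\}$, there is an identity
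\[
T_u^{720}\,W\,T_w^{720}=1
\]
in which $W$ is a product of $1440/(6-t)$ conjugates of $T^t$.

Identities of this shape can be added. Indeed, $T_u^aWT_w^b=\pm1$ and $T_u^{a'}W'T_w^{b'}=\pm1$ imply
\begin{equation}\label{add}
T_u^{a+a'}\,W'\,(T_w^{b'}WT_w^{-b'})\,T_w^{b+b'}=\pm1.
\end{equation}

\begin{lemma}\label{link}
Let $u\in\Z^2$ be primitive, and let $\bar w\in(\Z/s)^2$ be such that $\det(u,\bar w)$ is a unit. Then there is a linked pair $(u,w)$ with $w\equiv\pm\bar w\pmod s$.
\end{lemma}

\begin{proof}
If $s\leq4$, the only units are $\pm1$, so we can lift $\bar w$ to $w$ with $\det(u,w)=\pm1$. For $t\geq2$ we apply \eqref{edge} to the triangulation of Example \ref{platonic} and add $720/t$ copies of the resulting identity. For $t=1$ we use the triangulation with degrees $(4,1,1)$, which consists of a loop with a pendant edge on each side. It gives \eqref{edge} with $(a,b)=(4,1)$ and with $(a,b)=(1,4)$, and we add $144$ copies of each. The final sign is $+$, as the exponent sum is divisible by $12$.

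If $s=5$, then $u$ and $\bar w$ define different cusps of $\Gamma(5)$. By Hurwitz moves, we put the corresponding factors first and last in the icosahedral relation. Conjugating by an element of $\Gamma(5)$, we make the first factor equal to $T_u^5$. We then add $144$ copies.
\end{proof}

The next lemma replaces two parts of any size by an element of a fixed finite set.

\begin{lemma}\label{pair}
There are a finite set $\mathcal F\subset\SL_2(\Z)$ and a constant $K'$ with the following property. Let $x\leq y$ be positive integers prime to $s$, and let $\bar u,\bar w$ be a basis of $(\Z/s)^2$. Then there are $g\in\mathcal F$ and integers $0\leq r\leq K'$ and $0\leq q\leq(x+y)/1440$ such that
\[
g\equiv T_{\bar u}^xT_{\bar w}^y\pmod s
\]
and, for any $t_1,\dots,t_q\in\{s,\dots,5\}$, the matrix $g$ is a product of conjugates of powers of $T$ with exponents
\[
\{x,y\}\cup s^r\cup\beta_{t_1}\cup\dots\cup\beta_{t_q}.
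\]
The factors corresponding to $x$ and $y$ reduce to $T_{\bar u}^x$ and $T_{\bar w}^y$.
\end{lemma}

\begin{proof}
Write
\[
x=a+720q_1,\qquad y=b+720q_1+1440q_2,
\]
with $1\leq a\leq720$, $1\leq b\leq1440$ and $q_1,q_2\geq0$. Put $q=q_1+q_2$, so that $1440q=x+y-a-b$.

Lift $\pm\bar u,\pm\bar w$ to a linked pair $(u,w)$ and set $g_0=T_u^aT_w^b$. Since $\det(w,g_0w)=-a\det(u,w)^2$ is a unit modulo $s$, Lemma \ref{link} gives a linked pair $(w,w')$ with $w'\equiv\pm g_0w$. Choose $\gamma\in\Gamma(s)$ with $\gamma g_0w=\pm w'$, and put $g=\gamma g_0$. These choices depend only on $s,a,b,\bar u,\bar w$. Hence $g$ lies in a fixed finite set and, by Lemma \ref{positive}, $\gamma$ is a product of boundedly many conjugates of $T^s$.

By \eqref{add} we have
\[
T_u^{720q_1}W_1T_w^{720q_1}=1,\qquad T_w^{720q_2}W_2T_{w'}^{720q_2}=1,
\]
where the exponents in $W_1$ and $W_2$ together form the prescribed bundles. Using $gT_w=T_{w'}g$, we find
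\[
\gamma\,T_u^x\,W_1\,T_w^y\,W_2=g\,T_w^{1440q_2}W_2=T_{w'}^{720q_2}\,g\,T_{w'}^{-720q_2}.
\]
It remains to conjugate every factor on the left by $T_{w'}^{-720q_2}$, which lies in $\Gamma(s)$.
\end{proof}

\begin{defn}
A list $\nu$ is \emph{$s$-admissible} if $\gcd(s,12)$ divides $|\nu|$, at least four parts are prime to $s$ and, when $s=5$, condition $(A_5)$ holds.
\end{defn}

\begin{proposition}\label{core}
There is an absolute constant $K_0$ with the following property. For every $s$-admissible list $\nu$ there are integers $0\leq r\leq K_0$ and $0\leq q\leq|\nu|/1440$ such that, for any $t_1,\dots,t_q\in\{s,\dots,5\}$, the list
\[
\nu'=\nu\cup s^r\cup\beta_{t_1}\cup\dots\cup\beta_{t_q}
\]
has sum divisible by $12$ and has a relation whose group maps onto $\PSL_2(\Z/s)$. Moreover, for $s=4$:
\begin{itemize}
\item[(a)] if $\nu$ has exactly four odd parts and all others are divisible by $4$, then $|\nu'|\equiv12\pmod{24}$ if and only if the odd parts of $\nu$ are all congruent modulo $4$;
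\item[(b)] otherwise, $r$ and $q$ can be chosen so that $|\nu'|$ is congruent to either of $0$ and $12$ modulo $24$.
\end{itemize}
\end{proposition}

\begin{proof}
We first gather the parts of $\nu$ into four groups whose sums $x_1,\dots,x_4$ are prime to $s$ and, if $s=5$, have a square product modulo $5$. This is trivial for $s=1$. Parts not prime to $s$ can be added to any group. For $s=2,4$ the number of odd parts is even, and we put all but three of them in one group.

For $s=3,5$, among any three units there are two with non-zero sum, so we can lower the number of units one at a time. This suffices for $s=3$. For $s=5$ the last two steps need some care.

Given six units, we want five that include both a square and a non-square. If both kinds occur already, we keep one of each and add two of the others. If not, we add two equal units, which changes their character.

Given five units of both kinds, we may multiply them all by $2$ and assume that their product is a square; this does not affect the character of a product of four. There are then two or four non-squares, and at least one square. If two non-squares are equal, we add them. Otherwise the non-squares are $2$ and $3$, and we form $1+2$ or $4+3$. In each case the resulting four units have a square product.

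Next we find, after reordering, an identity
\begin{equation}\label{four}
T_{v_1}^{x_1}T_{v_2}^{x_2}T_{v_3}^{x_3}T_{v_4}^{x_4}=1\quad\text{in }\SL_2(\Z/s),
\end{equation}
where $v_1,v_2$ and $v_3,v_4$ are bases. Unless $s=4$ and all $x_j$ are congruent, we can order them so that $x_1=-\lambda^2x_4$ and $x_2=-\lambda'^2x_3$ modulo $s$, for units $\lambda,\lambda'$. For $s\leq4$ this follows from $s\mid\sum x_j$, and for $s=5$ from the product being a square. We then take $(v_1,\dots,v_4)=(e_1,e_2,\lambda'e_2,\lambda e_1)$. In the remaining case $h=T_{e_1}^{x_1}T_{e_2}^{x_1}$ has trace $1$ and has order $3$ in $\PSL_2(\Z/4)\cong S_4$. It is therefore conjugate to $\pm h^{-1}$, and the trace forces the sign $+$. This gives \eqref{four} again.

A Hurwitz move within each pair lets us assume that $x_1\leq x_2$ and $x_3\leq x_4$. Lemma \ref{pair}, applied to the two pairs, gives $g,g'\in\mathcal F$ with $gg'\in\Gamma(s)$. By Lemma \ref{positive}, $(gg')^{-1}$ is a product of boundedly many conjugates of $T^s$. We obtain a relation with sign $+$ for
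\begin{equation}\label{merged}
\{x_1,x_2,x_3,x_4\}\cup s^r\cup\beta_{t_1}\cup\dots\cup\beta_{t_q}.
\end{equation}
Its group maps onto $\PSL_2(\Z/s)$, since $T_{v_1}^{x_1}$ and $T_{v_2}^{x_2}$ generate $\SL_2(\Z/s)$. Splitting the $x_j$ gives the relation for $\nu'$.

Now let $s=4$. The class of $|\nu'|$ modulo $24$ does not depend on the $t_j$, so we take them all equal to $4$. By Proposition \ref{necessary} applied to \eqref{merged}, this class is $12$ exactly when the $x_j$ are all congruent modulo $4$. This proves (a).

In case (b), $\nu$ has a part congruent to $2$ modulo $4$, or it has at least six odd parts, two of which are congruent. Set aside this part or this pair, and gather the rest into four groups with odd sums. These sums add up to $2$ modulo $4$, so exactly three of them are congruent. Adding what was set aside to the fourth group makes all sums congruent, while adding it to another group does not.
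\end{proof}

\section{Triangulated tubes}\label{tubes}

Proposition \ref{core} loses a bounded amount of excess for each part of $\nu$, so we can apply it only to short lists. In this section we place arbitrarily many large parts on a single triangulation.

Suppose that two triangulations each have a chosen edge with distinct ends. Slitting these edges and gluing the two slit spheres together gives a new triangulation. The degrees at the ends are added, and the ends are still adjacent. Attaching the triangulation $(4,1,1)$ in this way raises the degrees at the ends of an edge by $4$ and $1$, and creates a vertex of degree $1$. We call this a \emph{$(4,1)$-move}.

Put $t'=t$ for $2\leq t\leq5$, and $t'=5$ for $t=1$. Attaching the triangulation of Example \ref{platonic}, or making two opposite $(4,1)$-moves when $t=1$, raises the degrees at both ends by $t'$ and creates only vertices of degree $t$. We call this a \emph{$t$-move}. For $t=3,4,5$ it adds $12$, $24$ and $60$, respectively, to the sum of the degrees.

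There are $19$ pairs $(t,b)$ with $1\leq t\leq5$ and $6\leq b\leq5+t'$.

\begin{lemma}\label{base}
There is an absolute constant $K_1$ such that, for each of these pairs and each positive multiple $k$ of $6$, there is a triangulation with the following properties:
\begin{enumerate}
\item it contains an edge path through $k$ distinct vertices, all of degree $b$;
\item the other vertices have degree $t$, apart from at most $K_1$ \emph{exceptional} ones, of degree at most $K_1$;
\item the sum of the degrees is divisible by $12$, and by $24$ if $(t,b)=(4,8)$;
\item if $\gcd(t,b)>1$, the exceptional degrees are multiples of $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $b=6$ and $t\neq3$, we stack $k/3+1$ octahedra along opposite faces. The boundary has six vertices of degree $4$ and $k$ vertices of degree $6$, which a path can visit layer by layer.

Let $b=2t$ with $t\in\{3,4,5\}$. The boundary of the union of two adjacent faces cuts the triangulation of Example \ref{platonic} into two quadrilaterals, and so identifies it with the double of a unit square. The double of $[0,j]\times[0,1]$ covers this sphere with degree $j$. The covering has index $2$ at the $2(j-1)$ lattice points other than the corners, and is unramified elsewhere. We pull back the triangulation, with $j=k/2+1$. The path runs along one long side and returns along the other, and the sum of the degrees is $jtc_t$.

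In the other cases $\gcd(t,b)=1$, and we stack tetrahedra according to a juggling sequence in the sense of \cite{BEGW}. Let $(d_i)_{i\in\Z}$ be a periodic sequence of integers $d_i\geq4$ with mean $6$, such that $i\mapsto i+d_i-3$ is a bijection of $\Z$. Put
\[
I_j=\{i<j: i+d_i-3\geq j\}.
\]
Then $I_{j+1}$ is obtained from $I_j$ by replacing one element with $j$. The common size of these sets is the mean of $d_i-3$, namely $3$. Glue the tetrahedra $\Delta_j=I_j\cup\{j\}$, for $j$ in a long interval, along the faces $I_j$. The boundary is a triangulation containing all their edges. Away from the two ends, the vertex $i$ lies in $\Delta_i,\dots,\Delta_{i+d_i-3}$. It therefore has degree $d_i$ and is adjacent to $i+1,\dots,i+d_i-3$.

The table lists one period $(d_0,d_1,\dots)$ and a modification, to be made in every period away from the ends. In each row the numbers $i+d_i$ are distinct modulo the period, as required. A $(4,1)$-move on $(i,j)$ adds $4$ at $i$ and $1$ at $j$. To \emph{subdivide} a face is to insert a vertex of degree $3$ in it.
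\[
\begin{array}{c|l|l}
(t,b)&\text{period}&\text{modification}\\ \hline
(5,7)&7,5&\text{none}\\
(5,8)&8,5,5&\text{none}\\
(5,9)&9,5,5,5&\text{none}\\
(4,7)&7,7,4&\text{none}\\
(4,9)&9,9,4,4,4&\text{none}\\
(3,7)&6,6,6,6,6,6&\text{subdivide }\{0,1,3\}\text{ and }\{2,4,5\}\\
(3,8)&8,5,5&\text{$3$-move on }(1,2)\\
(2,7)&7,5,7,5&\text{$2$-move on }(1,3)\\
(1,7)&7,5,6,6&\text{subdivide }\{1,2,3\}\text{ by }z;\ \text{$(4,1)$-move on }(z,1)\\
(1,8)&4,7,4,7,8&\text{$(4,1)$-moves on }(0,1),\ (2,3)\\
(1,9)&8,5,5,7,5&\text{$(4,1)$-moves on }(1,0),\ (2,3),\ (4,3)\\
(1,10)&10,5,5,5,5&\text{$1$-moves on }(1,2),\ (3,4)
\end{array}
\]
Away from the ends, all degrees are now $t$ or $b$. The vertices of degree $b$, in increasing order, form a path; for $(t,b)=(1,7)$ we insert $z$ between $1$ and $2$. We take just enough periods to obtain $k$ such vertices, and regard the surplus ones as exceptional. If the sum of the degrees is $6$ modulo $12$, we subdivide a face at one end, disjoint from the path.
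\end{proof}

\begin{proposition}\label{tube}
Let $(t,b)$ and $k$ be as in Lemma \ref{base}, and let $6\leq m_1\leq\dots\leq m_k$ be congruent to $b$ modulo $t'$. Then there is a closed list
\[
\tau=\{m_1,\dots,m_{k-1},m_k-x\}\cup t^l\cup\Phi,
\]
where $0\leq x<m_k$, $t'\mid x$, and $\Phi$ is the list of exceptional degrees from Lemma \ref{base}. With an absolute implied constant,
\begin{equation}\label{cost}
(6-t)l=\sum_{i=1}^k(m_i-6)-x+O(1).
\end{equation}
Moreover, $|\tau|$ is divisible by $12$ if $t\geq3$, and by $24$ if $(t,b)=(4,8)$.
\end{proposition}

\begin{proof}
The numbers $m_i-b$ are non-negative multiples of $t'$ and do not decrease. Put $x_0=0$ and $x_i=m_i-b-x_{i-1}$. By induction, $0\leq x_i\leq m_i-b$ and $t'\mid x_i$. For $1\leq i<k$, we make $x_i/t'$ successive $t$-moves between the $i$-th and $(i+1)$-th vertices of the path. The first $k-1$ vertices acquire the degrees $m_i$, and the last has degree $m_k-x_k$. We take $x=x_k$. Equation \eqref{cost} follows from $e(\tau)=12$, and the last assertion follows from property (3) in Lemma \ref{base}.
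\end{proof}

\section{Proof of Theorem \ref{main}}

Sections of prime order $p$ correspond to non-zero vectors of $\F_p^2$ fixed by the monodromy. Thus (ii) implies (i). If the vectors in Proposition \ref{necessary} were all parallel, there would be such a fixed vector, so (i) implies (iii).

Assume now (iii) and $e(\mu)\geq6C$. A subgroup of $\SL_2(\Z)$ mapping onto $\PSL_2(\Z)$ contains an element of order $4$, hence $-1$, and is the whole group. By Proposition \ref{existence}, it is therefore enough to find a relation for $\mu$ with group $\PSL_2(\Z)$.

Put
\[
P=19K_1,\qquad H=10P+6,\qquad R=(P+1)K_0+P(K_1+5)+1.
\]
All implied constants below are absolute, and $C$ is chosen large with respect to them. Let $\mathcal A$ be the set of $t\leq5$ occurring at least $R+4H$ times in $\mu$. It is non-empty, as $e(\mu)$ is large. Let $s=\min\mathcal A$.

\medskip
\noindent\emph{Step 1: setting parts aside.} We put $R$ copies of $s$ in reserve and distinguish two cases.

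In \emph{Case I}, at least $4H$ of the remaining parts are prime to $s$. We choose $H$ of these that are congruent modulo $s$, and call them \emph{auxiliary}.

In \emph{Case II}, there are fewer. Then $s>1$ is a power of a prime $p$ dividing every element of $\mathcal A$, and hence $s$ divides every element of $\mathcal A$.

We now start a list $\nu$, to which further parts will be added later. It receives the non-auxiliary parts that are at most $5$ and do not belong to $\mathcal A$. In Case II it also receives all parts prime to $s$ and, if $s=4$, a part congruent to $2$ modulo $4$ if there is one.

The parts that are left form the \emph{stock}. It consists of $a_t$ copies of each $t\in\mathcal A$ and of parts at least $6$. Only $O(1)$ parts have been removed, each of excess at most $5$, so the stock has excess at least $6C-O(1)$.

\medskip
\noindent\emph{Step 2: building the tubes.} Let $K_2$ be five times a bound for the error in \eqref{cost}. Give each part $m\geq6$ of the stock the weight $m-6$, and each $t\in\mathcal A$ the capacity $(6-t)a_t-K_2$. We assign these parts, one at a time, to the first $t$ as long as their total weight does not exceed its capacity. The first part that does not fit goes to $\nu$, and we continue with the next $t$. Since the stock has large excess, the total capacity exceeds the total weight, so every part is placed.

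Divide the parts assigned to $t$ into classes modulo $t'$. From each class move at most five parts to $\nu$, so that the size of the class becomes a multiple of $6$. Proposition \ref{tube}, applied to the non-empty classes, gives at most $19$ closed lists $\tau_j$. By \eqref{cost}, the stock contains the copies of $t$ they require. We remove these copies and the assigned parts from the stock.

The last large part of $\tau_j$ falls short by some $x_j\geq0$. If $x_j>0$, we add $x_j$ to $\nu$ as a new part. By \eqref{cost}, this step changes $e(\text{stock})+e(\nu)$ by $O(1)$.

\medskip
\noindent\emph{Step 3: the exceptional parts.} The $\tau_j$ have at most $P$ exceptional parts $\varphi$ in total. In Case II, $p$ divides $t$ and $b$ for every tube, so each $\varphi$ is a multiple of $s$ by Lemma \ref{base}(4).

In Case I, for each $\varphi$ we choose $y_\varphi\in\{1,\dots,s\}$ with $y_\varphi\equiv-\varphi\pmod s$. We form a list $\nu_\varphi$ from $y_\varphi$ and between six and ten auxiliary parts, their number being chosen so that $s$ divides $|\nu_\varphi|$. Each $\nu_\varphi$ is $s$-admissible. At least six auxiliary parts remain unused, and we add all of them to $\nu$.

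In both cases, we finally move fewer than $24$ copies of each $t\neq s$ from the stock to $\nu$, so that its multiplicity in the stock is divisible by $24$.

We claim that $\nu$ is $s$-admissible. Modulo $\gcd(s,12)$, the sums of $\mu$, of the reserve and of the stock vanish. So does each $|\tau_j|$: for $s\leq2$ because $\tau_j$ is closed, and for $s\geq3$ by Proposition \ref{tube}. In Case I the auxiliary parts of $\nu_\varphi$ add up to $\varphi$ modulo $s$, and in Case II we have $s\mid\varphi$. Comparing sums, we find that $\gcd(s,12)$ divides $|\nu|$. In Case I, $\nu$ has at least six parts prime to $s$. In Case II, the $x_j$ are multiples of $s$, so $\nu$ and $\mu$ have the same parts prime to $s$, and we use $(A_p)$. This proves the claim.

\medskip
\noindent\emph{Step 4: assembling the pieces.} The lists $\nu$ and $\nu_\varphi$ have $O(1)$ parts in total, and
\[
e(\text{stock})+e(\nu)+\sum_\varphi e(\nu_\varphi)=e(\mu)+O(1).
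\]
It follows that
\[
e(\text{stock})\geq6C+|\nu|+\sum_\varphi|\nu_\varphi|-O(1).
\]
The stock now consists of elements of $\mathcal A\subseteq\{s,\dots,5\}$, so for large $C$ it contains at least $(|\nu|+\sum|\nu_\varphi|)/1440$ disjoint bundles. We can therefore apply Proposition \ref{core} to $\nu$ and to each $\nu_\varphi$, taking the bundles from the stock and the lists $s^r$ from the reserve. This gives closed lists $\nu'$ and $\nu'_\varphi$.

Starting from $\nu'$, we attach each $\tau_j$ by Lemma \ref{operations}, merging its last large part with $x_j$, or taking the union if $x_j=0$. In Case I we then attach each $\nu'_\varphi$, merging $y_\varphi$ with $\varphi$. All exceptional parts have now become multiples of $s$ not exceeding $K_1+5$. We split them into copies of $s$, which we count against the reserve.

The result is a closed list $\mu'\subset\mu$, with
\[
|\mu'|=|\nu'|+\sum_j|\tau_j|+\sum_\varphi|\nu'_\varphi|,
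\]
whose group maps onto $\PSL_2(\Z/s)$. The complement $\mu\setminus\mu'$ consists of $r$ copies of $s$, with $r\geq1$ by the choice of $R$, and of other elements of $\mathcal A$ with multiplicities divisible by $24$. Thus
\begin{equation}\label{rest}
sr\equiv12n-|\mu'|\pmod{24}.
\end{equation}

\medskip
\noindent\emph{Step 5: the remaining copies of $s$.} We show that we can ensure $c_s\mid r$. For $s\leq2$ this follows from \eqref{rest} because $6$ divides $|\mu'|$, and for $s=3,5$ because $12$ divides $|\mu'|$.

For $s=4$, all the pieces have sum divisible by $12$, and we need $|\mu'|\equiv12n\pmod{24}$. If $\nu$ is in case (b) of Proposition \ref{core}, we achieve this by our choice of $\nu'$. Otherwise we are in Case II and, by Step 1, $\mu$ has exactly four odd parts, all others being divisible by $4$. Every tube then has type $(4,8)$, so $|\mu'|\equiv|\nu'|\pmod{24}$. Proposition \ref{core}(a) and condition $(A_2)$ give $|\nu'|\equiv12n\pmod{24}$, as required.

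Since every $c_t$ divides $24$, the list $\mu\setminus\mu'$ is a union of lists $t^{c_t}$, and $s^{c_s}$ occurs at least once. By Example \ref{platonic} and Lemma \ref{operations}(b), $\mu$ has a relation whose group contains the image of $\Gamma(s)$ and maps onto $\PSL_2(\Z/s)$. This group is $\PSL_2(\Z)$, which proves (ii). All constants come from finite explicit constructions, so $C$ is effectively computable. \qed

\end{document}
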